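\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\ER{Erd\H{o}s-R\'enyi\ }
\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\Eb}{\mathbb E}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Sub}{\mathsf{Sub}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\hypersetup{colorlinks=true,linkcolor=blue}

\title{A Fixed-Point Proof of the Strong Detection Threshold for Sparse Correlated \ER Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two graphs are obtained from a parent graph $\mathcal G(n,\tfrac{\lambda}{n})$ by independently keeping edges with probability $s$, and one of them is randomly relabeled. Feng showed that the threshold for strongly distinguishing this pair from an independent pair is $s=\min\{\tfrac{1}{\sqrt\lambda},\sqrt\alpha\}$, where $\alpha$ is Otter's constant. We give a short proof of both directions. For impossibility, we write the truncated second moment as the expected number of certain fixed points of a random map, and bound that number by an injection. No analysis of edge orbits is needed, and the argument also gives contiguity. The only results we quote are the growth rate of the number of unlabeled trees and the existence of the giant component.
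\end{abstract}

\section{Introduction}

This paper concerns the problem of deciding whether two sparse random graphs are correlated when their vertex correspondence is hidden. Fix $\lambda>0$, and let $s\in(0,1]$, which may depend on $n$. Sample a parent \ER graph $\mathcal G(n,\tfrac{\lambda}{n})$ on $[n]=\{1,\ldots,n\}$, and form two subgraphs by keeping each parent edge in each of them independently with probability $s$. Call the first one $A$, and let $B$ be the image of the second under an independent uniform permutation of $[n]$. We write $\Pb$ for the law of $(A,B)$. The edge density of either graph and the correlation between corresponding edges are, respectively,
\begin{equation}\label{eq-q-rho}
    q=\frac{\lambda s}{n} \qquad\mbox{and}\qquad \rho=\frac{s-q}{1-q}\,.
\end{equation}

Let $\Qb$ be the law of two independent $\mathcal G(n,q)$ graphs. The least possible sum of type-I and type-II errors in testing $\Pb$ against $\Qb$ is $1-\TV(\Pb,\Qb)$, and \emph{strong detection} means that this quantity tends to zero. Let $\tau_k$ be the number of unlabeled trees with $k$ edges. Otter \cite{Otter48} proved that
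\begin{equation}\label{eq-otter}
    \lim_{k\to\infty}\tau_k^{1/k}=1/\alpha\,,\qquad\mbox{where }\alpha\approx 0.338\,.
\end{equation}
Our purpose is to give a simpler proof of the following theorem of Feng \cite[Theorem~1.1]{Feng25}.

\begin{thm}\label{MAIN-THM}
Fix $\lambda>0$ and $\epsilon>0$, and let $n\to\infty$.
\begin{enumerate}
    \item[(1)] If $s<\min\{\tfrac{1}{\sqrt\lambda},\sqrt\alpha\}-\epsilon$, then $\TV(\Pb,\Qb)=1-\Omega(1)$, so no test achieves strong detection.
    \item[(2)] If $s>\min\{\tfrac{1}{\sqrt\lambda},\sqrt\alpha\}+\epsilon$, then $\TV(\Pb,\Qb)=1-o(1)$, so some test achieves strong detection.
\end{enumerate}
\end{thm}

\begin{remark}
The contribution of \cite{Feng25} is Result~(1), while Result~(2) is quoted there from Ding and Du \cite{DD23} and from Mao, Wu, Xu and Yu \cite{MWXY24}. We prove both parts and use no statement from these three papers.
\end{remark}

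\begin{remark}\label{rmk-contiguity}
In the setting of Result~(1), our proof shows in addition that $\Pb$ is contiguous to $\Qb$: if events $\mathcal E_n$ satisfy $\Qb(\mathcal E_n)\to0$, then $\Pb(\mathcal E_n)\to0$. Thus a test with vanishing false alarm probability has vanishing power.
\end{remark}

\subsection{Backgrounds and related works}

The model is due to Pedarsani and Grossglauser \cite{PG11}. Wu, Xu and Yu \cite{WXY23} located the detection threshold for sparse graphs up to a constant factor. Their lower bound truncates the second moment of the likelihood ratio according to the graph of common edges, and then factors it over the orbits of a permutation acting on vertex pairs. Ding and Du \cite{DD23} refined this method to find the sharp constant when the parent degree grows polynomially. Feng \cite{Feng25} refined it for constant degree, reducing the second moment to a sum over unlabeled forests. His is the simplest earlier proof of Result~(1) that we know. More recently, Ameen and Hajek \cite{AH26} adapted the arguments of these papers to unequal subsampling probabilities.

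We keep the truncated second moment in the form used in \cite{DD23,Feng25}, and our target, a generating function of unlabeled graphs that are nearly forests, is modeled on Feng's. The differences are as follows.

\begin{itemize}
    \item {\bf Fixed points in place of edge orbits.} The proof in \cite{Feng25} decomposes the vertex pairs into orbits, evaluates each orbit with a transfer matrix, conditions on the fully occupied orbits, and expands the remaining factors up to $O(n^{-2})$, treating orbits of length one separately. We replace these steps with one identity, \eqref{eq-fixed-points}, and one observation about finite sets, Lemma~\ref{lem-injection}. The resulting inequality has no error terms. The FKG inequality, used in \cite{Feng25} for the truncation event, is replaced by Markov's inequality. Describing correlated bits by resampling \cite{OD14}, representing a Markov kernel by a random map \cite{LP17}, and reading a trace as a count of fixed points are all standard. What we add is their use for this truncated moment, together with the injection.

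    \item {\bf Trees of fixed size.} For $s>\sqrt\alpha$ we use the signed tree statistic of \cite{MWXY24}. There the trees grow with $n$, and the variance calls for a careful study of how four trees overlap. We fix the size of the trees and let $n\to\infty$ first. The variance then follows from the usual connectedness bound on a fourth cumulant, familiar from central limit theorems for subgraph counts \cite[Chapter~6]{JLR00}.

    \item {\bf A direct union bound.} For $s>\tfrac{1}{\sqrt\lambda}$ we look for a common subgraph with many more edges than vertices. This idea and the use of sprinkling come from \cite{DD23}. For constant $\lambda$ one can sum over all subgraphs of $A$, so the results on densest subgraphs and $2$-cores quoted there are not needed.
\end{itemize}

The last two simplifications use the fact that $\lambda$ is constant. The papers \cite{DD23,MWXY24} cover much wider ranges of parameters, and \cite{MWXY24} also gives a polynomial-time algorithm.

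\subsection{Future directions}

We mention two questions that we do not pursue.

\underline{Other densities.} Our main inequality \eqref{eq-main} holds for any truncation family closed under relabeling and taking subgraphs. It would be interesting to know which other detection lower bounds follow from it by enumeration alone.

\underline{The critical line.} Theorem~\ref{MAIN-THM} does not cover $\lambda s^2=1$ with $s^2<\alpha$. Our bound on the number of cycles fails there, so a different truncation would be needed.

\subsection{Notations}

We identify a graph on $[n]$ with its edge set. Thus $|J|$ is the number of edges of $J$, set operations act on edges, and $V(J)$ is the set of endpoints of edges of $J$. For a vertex pair $e$ we write $J_e=\mathbf 1_{\{e\in J\}}$. The image of $J$ under a permutation $\pi$ of $[n]$ is denoted by $\pi(J)$ and is called a \emph{copy} of $J$. The number of distinct copies is $\Sub_n(J)$. Boldface letters denote unlabeled graphs, that is, isomorphism classes of finite graphs without isolated vertices (the empty graph is allowed).

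Let $\mu$ be the law of $\mathcal G(n,q)$, and let $L(a,b)=\Pb(a,b)/(\mu(a)\mu(b))$ be the likelihood ratio. We always assume $n>2\lambda$, so that $0<q<\tfrac12$ and $0\le\rho\le s$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. Implied constants may depend on $\lambda$ and $\epsilon$.

\section{Proof of the main theorem}

\subsection{Proof of Result (1)}

Under the hypothesis of Result~(1), there is a constant $t=t(\lambda,\epsilon)$ such that
\begin{equation}\label{eq-t}
    \rho^2\le s^2\le t<\min\{\tfrac1\lambda,\alpha\}\,.
\end{equation}
We begin by generating $B$ from $A$ with a random map. Let $W\sim\mathcal G(n,\rho)$, $Z\sim\mathcal G(n,q)$ and a uniform permutation $\pi$ be independent. For every graph $a$ on $[n]$, set
\begin{equation}\label{eq-Phi}
    \Phi(a)=\pi\big((a\cap W)\cup(Z\setminus W)\big)\,.
\end{equation}
In words, $\Phi$ keeps the pairs in $W$ as they are, resamples all other pairs, and relabels. If $A\sim\mu$ is independent of $(W,Z,\pi)$ and $B=\Phi(A)$, then $(A,B)$ has law $\Pb$. Indeed, before relabeling, different pairs are independent, each pair lies in either given graph with probability $q$, and it lies in both with probability $q(\rho+(1-\rho)q)=qs$, as in the subsampling model. We use $\Pb$ and $\Eb$ also for this enlarged probability space.

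For an integer $m\ge1$, let $\mathcal F_m$ be the family of graphs on $[n]$ with at most $m$ cycles. We will truncate on the event
\[
    \mathcal A_m=\{A\cap W\in\mathcal F_m\}\,.
\]

\begin{lemma}\label{lem-few-cycles}
We have $\Pb(\mathcal A_m^c)\le\frac{1}{m(1-\lambda t)}$.
\end{lemma}
\begin{proof}
The graph $A\cap W$ has law $\mathcal G(n,q\rho)$, and $nq\rho\le\lambda s^2\le\lambda t<1$. Its expected number of cycles is therefore at most $\sum_{k\ge3}(nq\rho)^k\le(1-\lambda t)^{-1}$. Apply Markov's inequality.
\end{proof}

\begin{proposition}\label{prop-second-moment}
For each $m$ there is a finite constant $C_m=C_m(t)$, independent of $n$, such that $\Eb[L(A,B)\mathbf 1_{\mathcal A_m}]\le C_m$.
\end{proposition}

\begin{proof}[Proof of Result~(1) and Remark~\ref{rmk-contiguity}, assuming Proposition~\ref{prop-second-moment}]
Fix $\eta\in(0,1)$. Choosing first $m$ and then $M\ge1$ large, both independently of $n$, we obtain
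\[
    \Pb(L>M)\le\Pb(\mathcal A_m^c)+C_m/M\le\eta\,.
\]
Hence $1-\TV(\Pb,\Qb)=\Eb[\min\{1,1/L\}]\ge(1-\eta)/M$, which is Result~(1). Moreover, every set $\mathcal E$ of pairs of graphs satisfies $\Pb(\mathcal E)\le\eta+M\Qb(\mathcal E)$. Since $\eta$ is arbitrary, contiguity follows.
\end{proof}

It remains to prove Proposition~\ref{prop-second-moment}. Let $(W',Z',\pi')$ be a copy of $(W,Z,\pi)$ independent of everything so far. Let $\Phi'$ be the map it defines through \eqref{eq-Phi}, and put $\Psi=\Phi'\circ\Phi$. The next lemma holds for every realization of these objects.

\begin{lemma}\label{lem-injection}
There is an injection that assigns to each graph $a$ with $\Psi(a)=a$ a subgraph $J\subset a$ satisfying
\begin{equation}\label{eq-survive}
    J\subset W\,,\qquad \pi(J)\subset W'\,,\qquad \pi'(\pi(J))=J\,.
\end{equation}
\end{lemma}
\begin{proof}
It is immediate from \eqref{eq-Phi} that
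\[
    \Phi(a)\cap\Phi(b)=\Phi(a\cap b)\qquad\mbox{and}\qquad \Phi(a)\setminus\Phi(b)=\pi\big((a\setminus b)\cap W\big)\,,
\]
and likewise for $\Phi'$. We may assume that $\Psi$ has a fixed point. By the first identity, the intersection $a_0$ of all fixed points is itself a fixed point. Assign to a fixed point $a$ the graph $J=a\setminus a_0$. This is injective because $a=a_0\cup J$. Applying the second identity twice gives
\[
    J=\Psi(a)\setminus\Psi(a_0)=\pi'\big(\pi(J\cap W)\cap W'\big)\,.
\]
The two sides have the same number of edges, so neither intersection on the right removes an edge. This gives \eqref{eq-survive}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-second-moment}]
The model is symmetric in the two graphs, so $\Pb(a,b)=\Pb(b,a)=\mu(b)\,\Pb(\Phi'(b)=a)$. In other words, $\mu(a)L(a,b)=\Pb(\Phi'(b)=a)$. Summing over the values of $A$, and using the independence of $\Phi'$ from $(W,Z,\pi)$, we get
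\begin{align}
    \Eb\big[L(A,B)\mathbf 1_{\mathcal A_m}\big]
    &=\sum_a\Eb\big[\mu(a)L(a,\Phi(a))\,\mathbf 1_{\{a\cap W\in\mathcal F_m\}}\big]\nonumber\\
    &=\Eb\big[\#\{a:\Psi(a)=a,\ a\cap W\in\mathcal F_m\}\big]\,.\label{eq-fixed-points}
\end{align}
If $a$ is counted here, then the graph $J$ assigned to it by Lemma~\ref{lem-injection} is contained in $a\cap W$, and so belongs to $\mathcal F_m$. Thus \eqref{eq-fixed-points} is at most the expected number of $J\in\mathcal F_m$ that satisfy \eqref{eq-survive}.

Fix $J$ and condition on $\pi$. The three events in \eqref{eq-survive} depend on $W$, $W'$ and $\pi'$ respectively, so they are independent. Their probabilities are $\rho^{|J|}$, $\rho^{|J|}$ and $1/\Sub_n(J)$, the last because $\pi'(\pi(J))$ is a uniform copy of $J$. Grouping the graphs $J$ by isomorphism class, we conclude that
\begin{equation}\label{eq-main}
    \Eb\big[L(A,B)\mathbf 1_{\mathcal A_m}\big]\le\sum_{J\in\mathcal F_m}\frac{\rho^{2|J|}}{\Sub_n(J)}\le\sum_{\mathbf J\in\mathcal H_m}\rho^{2|\mathbf J|}\,,
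\end{equation}
where $\mathcal H_m$ is the set of all unlabeled graphs with at most $m$ cycles. By \eqref{eq-t}, the following lemma completes the proof.
\end{proof}

\begin{lemma}\label{lem-count}
If $0<t<\alpha$, then $C_m:=\sum_{\mathbf J\in\mathcal H_m}t^{|\mathbf J|}$ is finite.
\end{lemma}
\begin{proof}
Given an unlabeled forest with $k\ge1$ edges, pick one leaf in each component and merge these leaves into a root. The result is a rooted tree with $k$ edges, and splitting the root into leaves recovers the forest. Hence there are at most $(k+1)\tau_k$ such forests.

Given a nonempty $\mathbf J\in\mathcal H_m$, take a spanning tree of each component. This gives a forest with $k$ edges, where $1\le k\le|\mathbf J|$, and with at most $2k$ vertices. Each remaining edge of $\mathbf J$ closes a different cycle, so there are at most $m$ of them. Given the forest, they can be chosen in at most $(2k)^{2m}$ ways. Therefore
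\[
    C_m\le1+\sum_{k\ge1}(2k)^{2m}(k+1)\,\tau_k\,t^k\,,
\]
and this series converges by \eqref{eq-otter}.
\end{proof}

\subsection{Proof of Result (2)}

Since $\lambda$ is fixed, Result~(2) follows from one of the next two propositions, according to which term attains the minimum.

\begin{proposition}\label{prop-giant}
If $s>\tfrac1{\sqrt\lambda}+\epsilon$, then $\TV(\Pb,\Qb)\to1$.
\end{proposition}
\begin{proof}
Put $c=1+\epsilon\sqrt\lambda$, so that $\lambda s^2>c^2>c>1$. Under $\Pb$, the parent edges kept in both subsamples form a $\mathcal G(n,\tfrac{\lambda s^2}{n})$. We may couple this graph so that it contains two independent graphs $H_1\sim\mathcal G(n,\tfrac cn)$ and $H_2\sim\mathcal G(n,\tfrac{c^2-c}{n})$. Since $c>1$, the giant component theorem \cite{ER60} gives $\theta=\theta(c)>0$ such that, with high probability, $H_1$ has a component with at least $\theta n$ vertices. Condition on such an $H_1$, and let $T$ be a spanning tree of that component.

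Set $\delta=\theta^2(c^2-c)/4$. The number of edges of $H_2\setminus T$ with both ends in $V(T)$ is binomial with mean at least $(2\delta-o(1))n$, so it exceeds $\delta n+1$ with high probability. Adding these edges to $T$ gives a graph $J$ with $|J|\ge|V(J)|+\delta n$. Also, $|A|$ is binomial with mean at most $\lambda n/2$. Hence $\Pb(\mathcal E)\to1$, where
\[
    \mathcal E=\big\{|A|\le\lambda n,\mbox{ and some }J\subset A\mbox{ with }|J|\ge|V(J)|+\delta n\mbox{ has a copy in }B\big\}\,.
\]
Under $\Qb$, condition on $A$. Any given $J$ as in $\mathcal E$ has a copy in $B$ with probability at most $n^{|V(J)|}q^{|J|}\le\lambda^{|J|}n^{-\delta n}$. Since $\sum_{J\subset A}\lambda^{|J|}=(1+\lambda)^{|A|}$, a union bound gives $\Qb(\mathcal E)\le(1+\lambda)^{\lambda n}n^{-\delta n}\to0$.
\end{proof}

\begin{proposition}\label{prop-trees}
If $s>\sqrt\alpha+\epsilon$, then $\TV(\Pb,\Qb)\to1$.
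\end{proposition}
\begin{proof}
Fix $k\ge1$. In this proof, implied constants may also depend on $k$. For graphs $S$ and $a$, let $\chi_S(a)=\prod_{e\in S}(a_e-q)$. List the unlabeled trees with $k$ edges as $\mathbf T_1,\ldots,\mathbf T_{\tau_k}$. Following \cite{MWXY24}, define
\[
    X_i=\frac1{\sqrt{v_i}}\sum_{S\cong\mathbf T_i}\chi_S(A)\,,\qquad
    Y_i=\frac1{\sqrt{v_i}}\sum_{S\cong\mathbf T_i}\chi_S(B)\,,\qquad
    f=\sum_{i=1}^{\tau_k}X_iY_i\,,
\]
where $S$ runs over graphs on $[n]$ and $v_i=\Sub_n(\mathbf T_i)\,(q(1-q))^k$. As $\Sub_n(\mathbf T_i)=\Theta(n^{k+1})$ and $q=\Theta(1/n)$, we have $v_i=\Theta(n)$.

Relabeling $B$ does not change $Y_i$, so under $\Pb$ we may take the hidden permutation to be the identity. The pairs $(A_e,B_e)$ are then independent over $e$. The variables $X_i,Y_i$ are centered, and terms indexed by different graphs $S$ are uncorrelated. Thus
\begin{equation}\label{eq-cov}
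    \Eb[X_iX_j]=\Eb[Y_iY_j]=\mathbf 1_{\{i=j\}}\,,\qquad \Eb[X_iY_j]=\rho^k\,\mathbf 1_{\{i=j\}}\,.
\end{equation}
Under $\Qb$ the vectors $(X_i)$ and $(Y_i)$ have the same laws as under $\Pb$, but are independent. Consequently
\begin{equation}\label{eq-moments}
    \Eb[f]=\tau_k\rho^k\,,\qquad \Eb_{\Qb}[f]=0\,,\qquad \operatorname{Var}_{\Qb}(f)=\tau_k\,.
\end{equation}

To find the variance under $\Pb$, define for centered variables the fourth cumulant
\[
    \kappa(\xi_1,\xi_2,\xi_3,\xi_4)=\Eb[\xi_1\xi_2\xi_3\xi_4]-\Eb[\xi_1\xi_2]\Eb[\xi_3\xi_4]-\Eb[\xi_1\xi_3]\Eb[\xi_2\xi_4]-\Eb[\xi_1\xi_4]\Eb[\xi_2\xi_3]\,.
\]
It is multilinear, and it vanishes whenever its arguments split into two independent nonempty groups. By multilinearity,
\[
    \kappa(X_i,Y_i,X_j,Y_j)=\frac1{v_iv_j}\sum_{\substack{S_1,S_2\cong\mathbf T_i\\ S_3,S_4\cong\mathbf T_j}}\kappa\big(\chi_{S_1}(A),\chi_{S_2}(B),\chi_{S_3}(A),\chi_{S_4}(B)\big)\,.
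\]
If $S_1\cup\cdots\cup S_4$ is disconnected, then the four trees split into two groups with no common edge, and the summand is zero. Suppose the union is connected and has $r\le4k$ edges. It then has at most $r+1$ vertices, so there are $O(n^{r+1})$ such quadruples. Each factor $A_e-q$ or $B_e-q$ is at most $1$ in absolute value and has mean absolute value at most $2q<1$. Keeping one factor for each edge of the union, we see that each of the four terms defining $\kappa$ is at most $(2q)^r=O(n^{-r})$ in absolute value. The sum is therefore $O(n)$, and $\kappa(X_i,Y_i,X_j,Y_j)=O(1/n)$. With \eqref{eq-cov}, this yields
\[
    \operatorname{Var}_{\Pb}(f)=\tau_k(1+\rho^{2k})+\sum_{i,j}\kappa(X_i,Y_i,X_j,Y_j)\le2\tau_k+O(1/n)\,.
\]

Now consider the test that declares correlation when $f\ge\tau_k\rho^k/2$. For large $n$ we have $\rho\ge\sqrt\alpha+\epsilon/2$. By \eqref{eq-moments} and Chebyshev's inequality under each of $\Pb$ and $\Qb$,
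\[
    \limsup_{n\to\infty}\big(1-\TV(\Pb,\Qb)\big)\le\frac{12}{\tau_k\,(\sqrt\alpha+\epsilon/2)^{2k}}\,.
\]
The left side does not depend on $k$, and by \eqref{eq-otter} the right side tends to $0$ as $k\to\infty$.
\end{proof}

This completes the proof of Theorem~\ref{MAIN-THM}.

\end{document}
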